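\documentclass{article}

\usepackage{latexsym,amsmath,amssymb}

\newcommand{\sbs}{\subseteq}
\newcommand{\dam}{\Diamond}
\newcommand{\sk}{{\sf K}}
\newcommand{\sfl}{{\sf L}}
\newcommand{\si}{{\sf I}}
\newcommand{\scl}{{\sf C}}
\newcommand{\cl}{{\mathcal L}}
\newcommand{\ct}{{\mathcal T}}
\newcommand{\cf}{{\mathcal F}}
\newcommand{\cm}{{\mathcal M}}
\newcommand{\MP}{{\bf MP^*}}
\newcommand{\tp}{{\rm tp}}
\newcommand{\mix}{{\tt mix}}
\newcommand{\clash}{{\tt clash}}
\newcommand{\first}{{\tt first}}
\newcommand{\last}{{\tt last}}
\newcommand{\step}{{\tt step}}
\newcommand{\nxt}{{\tt next}}
\newcommand{\full}{{\tt full}}
\newcommand{\add}{{\tt add}}
\newcommand{\cin}{{\tt in}}
\newcommand{\cout}{{\tt out}}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{prop}[theorem]{\bf Proposition}
\newtheorem{corol}[theorem]{\bf Corollary}

\newenvironment{dfn}{\par\medskip\refstepcounter{theorem}%
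  \noindent{\bf Definition \arabic{theorem}}\quad}{\par\medskip}

\newcommand{\qed}{\vrule height5pt width3pt depth0pt}
\newenvironment{prf}{\noindent {\sc Proof.}}{{\nobreak\hfill \qed \par \medbreak}}

\title{\sf The Cost of Effort in Topological Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In this paper we shall determine how hard it is to reason about {\em knowledge}
and {\em effort} in a topological space. The language is that of Moss and
Parikh~\cite{MP}. An open set is the view of an observer, the modality $\sk$
ranges over the points of the view, and the modality $\dam$ passes to a smaller
view of the same point. Georgatos~\cite{G1,G2} proved that the resulting logic
$\MP$, now usually called {\em topologic}, has the finite model property and is
decidable. We shall give these theorems their optimal quantitative form.

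Our lower bounds come from one observation:
\begin{quote}
``two situations carry the same information when some view containing both
leaves no question about that information open.''
\end{quote}
Two examples will show how it is used.
\begin{itemize}
\item Each point of a discrete space displays a word of $n$ bits. Two points
display the same word exactly when they lie in a common view where the value of
every bit is known. So one application of effort compares numbers below $2^n$.

\item Now use these numbers as positions. A point of a second kind has in its
least neighborhood $2^n$ points of the first kind, one for each position, and
each of them carries a digit. Two such points spell the same word exactly when
they lie in a common view where no position carries two different digits. So two
nested applications of effort compare numbers below $2^{2^n}$.
\end{itemize}
In both cases the common view is the union of two neighborhoods. The closure of
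the views under union is what allows the process to continue indefinitely.

Call the greatest number of nested effort modalities in a formula its {\em
depth}, and let $\exp_d$ be the $d$-fold iterated exponential.
Table~\ref{table:results} shows what we prove. Satisfiability is
{\sc Tower}-complete, even with a single atom, and so no decision procedure for
$\MP$ runs in elementary time. Depth one is exceptional. From depth two onwards,
each further modality costs exactly one exponential.

\begin{table}[ht]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline
depth & satisfiability is & points needed & disjuncts needed\\
      & complete for & in a model & in a normal form\\
\hline
$1$ & {\sc ExpSpace} & $\exp_2$ & $\exp_2$\\
$d\geq2$ & $d$-{\sc NExpTime} & $\exp_d$ & $\exp_{d+1}$\\
unbounded & {\sc Tower} & nonelementary & nonelementary\\
\hline
\end{tabular}
\end{center}
\caption{\label{table:results} The entry $\exp_k$ means
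$\exp_k(n^{\Theta(1)})$ in the worst case, for formulae of length $n$.}
\end{table}

Other proofs of decidability were given by Dabrowski, Moss and Parikh~\cite{DMP}
and by Baltag, \"Ozg\"un and Vargas Sandoval~\cite{BOV}. The latter show that the
language has the same expressive power as the language of knowledge and
interior. We know of no earlier lower bound for $\MP$ beyond the
{\sc PSpace}-hardness which it inherits from $\bf S4$. For the weaker logic
$\bf MP$ of arbitrary subset spaces, Hertling and Krommes~\cite{HK} proved
{\sc ExpSpace}-completeness. Thus the two axioms which separate $\MP$ from
$\bf MP$ cause a nonelementary jump. The result closest in spirit to ours is
L\"uck's classification of modal team logic and its fragments of bounded modal
depth~\cite{Luck}. That logic can split a set into arbitrary subsets and move to
a set of successors, whereas effort can only shrink an open set around the
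present point. Counters whose positions are themselves counters go back to
Stockmeyer~\cite{Sto}. Other borrowed techniques are credited where they are used.

Section~\ref{sec:system} fixes the language and lists the results we assume. In
Section~\ref{sec:upper} we bound the size of normal forms and of models, and
obtain decision procedures. In Section~\ref{sec:lower} we prove the matching
lower bounds, which yield the Main Theorem (Theorem~\ref{thm:main}).
Section~\ref{sec:normal} shows that normal forms cannot be made shorter, and
Section~\ref{sec:future} lists some questions which remain.

\section{The System $\MP$}
\label{sec:system}

\subsection{Language and Semantics}

The language $\cl$ is generated from countably many atoms and the constants
$\top,\bot$ by $\neg$, $\land$, $\sk$ and $\dam$. We write $\sfl$ for
$\neg\sk\neg$ and $\Box$ for $\neg\dam\neg$. The {\em length} of a formula is the
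number of occurrences of atoms, constants and operators in it. Its {\em depth}
is the greatest number of nested occurrences of $\dam$; occurrences of $\sk$ are
not counted.

\begin{dfn}
A {\em model} $\langle X,\ct,i\rangle$ consists of a topological space and a
subset $i(A)\sbs X$ for each atom $A$. For $x\in U\in\ct$, satisfaction is
defined by the usual Boolean clauses and by
$$
\begin{array}{lcl}
x,U\models A & \hbox{iff} & x\in i(A),\\
x,U\models\sk\phi & \hbox{iff} & y,U\models\phi \hbox{ for all } y\in U,\\
x,U\models\dam\phi & \hbox{iff} & x,V\models\phi \hbox{ for some } V\in\ct
   \hbox{ with } x\in V\sbs U.
\end{array}
$$
A formula is {\em satisfiable} if it is true at some pair $(x,U)$ of some model.
Two formulae are {\em equivalent} if they are true at the same pairs of every
model.
\end{dfn}

By passing to the subspace $U$, we may always suppose that a satisfiable formula
is true at a pair $(x,X)$. If a formula is true at $(x,U)$ for all $x\in U$, we
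say that it {\em holds in} $U$. In a finite space $U_x$ denotes the least open
set containing $x$. A finite forest is regarded as the space in which $U_x$
consists of $x$ and its descendants.

\begin{dfn}
The language $\cl_\si$ has, in place of $\dam$, an operator $\si$ such that
$x,U\models\si\phi$ iff $x$ is in the interior of $\{y\in U: y,U\models\phi\}$.
A {\em point formula} is a formula of $\cl_\si$ without $\sk$. Its {\em rank} is
the greatest number of nested occurrences of $\si$. We write $\scl$ for
$\neg\si\neg$.
\end{dfn}

The truth of a point formula $\alpha$ at $(x,U)$ does not depend on $U$, so
$\alpha$ defines a set $[\alpha]\sbs X$. The sets $[\si\alpha]$ and
$[\scl\alpha]$ are the interior and the closure of $[\alpha]$. Since $\si\alpha$
is equivalent to $\dam\sk\alpha$, we also regard point formulae as members of
$\cl$; they form the class $\cl'$ of~\cite{G1}. As in that work, a {\em
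disjunctive normal form} (DNF) is a disjunction of formulae
$\alpha\land\sk\beta\land\bigwedge_{\gamma\in\Gamma}\sfl\gamma$, where $\alpha$,
$\beta$ and the members of the finite set $\Gamma$ are point formulae.

We shall not need the axioms of $\MP$, but only the following facts.

\begin{theorem}[\cite{G1,G2}; see also \cite{DMP}]
\label{thm:fmp}
A formula is a theorem of $\MP$ if and only if its negation is not satisfiable.
Every satisfiable formula is satisfied in a finite model.
\end{theorem}

At pairs $(x,X)$, the language $\cl_\si$ is that of $\bf S4$ with the universal
modality under its topological interpretation, whose complexity is known.

\begin{theorem}[\cite{ABM}; see also \cite{KPWZ}]
\label{thm:s4u}
Satisfiability for $\cl_\si$ is in {\sc PSpace}.
\end{theorem}

\subsection{Two Hard Problems}
\label{sec:hard}

Put $\exp_0(n)=n$ and $\exp_{d+1}(n)=2^{\exp_d(n)}$. The class
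$d$-{\sc NExpTime} consists of the problems decidable in nondeterministic time
$\exp_d(p(n))$ for a polynomial $p$. The class {\sc Tower}~\cite{Sch} consists of
those decidable in time $\exp_{f(n)}(1)$ for an elementary function $f$.
Completeness refers to elementary reductions for {\sc Tower}, and to polynomial
time reductions for the other classes.

A {\em tiling system} is a finite set $\Delta$ with an element $\tau_0$ and two
binary relations $R_1,R_2$. It {\em tiles the square of side} $N$ if there is a
map $g:\{0,\ldots,N-1\}^2\to\Delta$ such that $g(0,0)=\tau_0$, and such that
$g(a,b)\,R_1\,g(a+1,b)$ and $g(a,b)\,R_2\,g(a,b+1)$ whenever the arguments are in
the square. The standard encoding of computations, with configurations as rows
and the input built into the tiles (see~\cite{vEB}), gives the following.

\begin{prop}
\label{prop:tiling}
For every nondeterministic one-tape Turing machine there is a polynomial time map
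$w\mapsto\Delta_w$ with this property. If $T>|w|$ bounds the length of all
computations on $w$, and $N\geq4T$, then $\Delta_w$ tiles the square of side $N$
if and only if $w$ is accepted.
\end{prop}

A {\em succinct game} is a Boolean circuit whose inputs are two $n$-bit numbers
$c,j$ and a bit $b$. For $c<2^n$, its {\em clause} $c$ is the disjunction of the
conditions $z_j=b$ for which the circuit accepts $(c,j,b)$. Two players choose
bits $z_0,z_1,\ldots,z_{2^n-1}$ in this order, the first player choosing those of
even index. The first player wins if all clauses are true.

\begin{prop}
\label{prop:game}
It is {\sc ExpSpace}-hard to decide whether the first player has a winning
strategy in a succinct game.
\end{prop}

This is the familiar succinct form of quantified Boolean satisfiability. By
\cite{CKS}, {\sc ExpSpace} is alternating exponential time. The players choose
the moves of the alternating machine, and then the first player fills in its
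computation table, whose correctness is expressed by Cook's clauses. Dummy
variables and tautological clauses bring this into the required format, and
whether a literal occurs in a clause is decidable from their indices in
polynomial time.

\section{A Quantitative Analysis of $\MP$}
\label{sec:upper}

\subsection{Decision Trees}

The Partition Theorem of~\cite{G1} divides a topology into finitely many classes
on each of which a given formula depends only on the point. We shall count the
questions needed to find the class of an open set.

\begin{dfn}
A {\em decision tree} is a finite tree, labelled with point formulae, in which
each inner node has a left and a right child. In a model, an open set $U$
determines a branch: at an inner node labelled $\gamma$ it turns left if $U$
meets $[\gamma]$, and right otherwise. Let $\alpha_\ell$ be the label of the leaf
$\ell$. The tree {\em computes} $\phi$ if, in every model, whenever $U$ reaches
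$\ell$ and $x\in U$,
$$x,U\models\phi\quad\hbox{iff}\quad x\in[\alpha_\ell].$$
\end{dfn}

Let $\Gamma_\ell$ be the set of labels at which the branch to $\ell$ turns left,
and let $\beta_\ell$ be the conjunction of the negations of the labels at which
it turns right. Then $U$ reaches $\ell$ if and only if $U\sbs[\beta_\ell]$ and
$U$ meets $[\gamma]$ for every $\gamma\in\Gamma_\ell$. The next lemma is a
semantical version of the key lemma for the DNF Theorem of~\cite{G1}.

\begin{lemma}
\label{lem:elim}
If a decision tree computes $\psi$, then $\dam\psi$ is equivalent to
\begin{equation}
\label{eq:elim}
\bigvee_\ell\Big(\alpha_\ell\land\si\beta_\ell\land
\bigwedge_{\gamma\in\Gamma_\ell}\sfl(\gamma\land\si\beta_\ell)\Big).
\end{equation}
\end{lemma}

\begin{prf}
Suppose that $x\in V\sbs U$ and $x,V\models\psi$, and let $V$ reach $\ell$. Since
$V$ is open, $V\sbs[\si\beta_\ell]$, and so the disjunct for $\ell$ is true at
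$(x,U)$. Conversely, if that disjunct is true at $(x,U)$, then the open set
$V=U\cap[\si\beta_\ell]$ contains $x$ and reaches $\ell$. As
$x\in[\alpha_\ell]$, we have $x,V\models\psi$.
\end{prf}

For the rest of this section $n\geq2$ is a bound on the length of $\phi$, and
$$e_0=n,\qquad e_{j+1}=8^{e_j}.$$
Since $4e_{j+1}\leq2^{4e_j}$, induction gives $4e_j\leq\exp_j(4n)$.

\begin{theorem}
\label{thm:tree}
A formula $\phi$ of depth at most $d$ is computed by a decision tree of height at
most $e_d$, whose labels have rank at most $d$ and contain only atoms of $\phi$.
\end{theorem}

\begin{prf}
We construct the tree by recursion on the formula.
\begin{itemize}
\item An atom or a constant is computed by a single leaf.
\item For $\neg\psi$, negate the labels of the leaves.
\item For $\psi\land\chi$, replace every leaf of the tree for $\psi$ by a copy of
the tree for $\chi$, and label each new leaf with the conjunction of the two leaf
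labels. The heights add.
\item For $\sk\psi$, replace each leaf $\ell$ by a node labelled
$\neg\alpha_\ell$, with left child $\bot$ and right child $\top$. The height
grows by one.
\item For $\dam\psi$, ask in succession all the questions
$\gamma\land\si\beta_\ell$ of (\ref{eq:elim}). Label a new leaf with the
disjunction of the formulae $\alpha_\ell\land\si\beta_\ell$ for those $\ell$
whose questions were all answered positively. A height $h$ becomes at most
$h2^h\leq4^h$.
\end{itemize}
Only the last step raises the rank, and it does so by at most one. At depth $0$
the height is at most $n$. At depth $d+1$ it is at most a sum of $n$ terms, one
for each outermost $\dam$ and one for each $\sk$ outside the scope of all
$\dam$'s. By induction each term is at most $4^{e_d}$, and
$n4^{e_d}\leq e_{d+1}$.
\end{prf}

\begin{corol}
\label{cor:dnf}
A formula of depth at most $d$ has an equivalent DNF with at most
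$\exp_{d+1}(4n)$ disjuncts.
\end{corol}

\begin{prf}
Take $\bigvee_\ell(\alpha_\ell\land\sk\beta_\ell\land
\bigwedge_{\gamma\in\Gamma_\ell}\sfl\gamma)$.
\end{prf}

\subsection{Small Models}

The number of ways in which a point can behave with respect to formulae of rank
$d$ is $(d+1)$-fold exponential. For $d\geq2$ we shall save one exponential,
because few of the relevant behaviors can occur along a single chain of
neighborhoods. The selection of extremal points is in the manner of
Fine~\cite{Fine}.

\begin{theorem}[Small Model Theorem]
\label{thm:small}
There is an absolute constant $C$ such that every satisfiable formula $\phi$ of
depth at most $d$, where $d\geq1$, is satisfied in a model with at most
$\exp_{\max(d,2)}(Cn)$ points.
\end{theorem}

\begin{prf}
By Theorem~\ref{thm:fmp}, let $x_0,X\models\phi$ in a finite model. We consider
only the atoms of $\phi$. Let $\dam\psi_1,\ldots,\dam\psi_r$ be the outermost
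subformulae of $\phi$ which begin with $\dam$, and fix for each $\psi_s$ the tree
of Theorem~\ref{thm:tree}. The formulae $\gamma\land\si\beta_\ell$ arising from
these trees will be called {\em critical}. They have rank at most $d$, and there
are at most $n4^{e_{d-1}}\leq e_d$ of them.

\smallskip
{\em Colors.} Let $\tp_0(x)$ be the set of atoms true at $x$, and let
$$\tp_{j+1}(x)=\big(\tp_0(x),\ \{\tp_j(y):y\in U_x\}\big).$$
By induction, $\tp_j(x)$ determines the truth at $x$ of the point formulae of
rank at most $j$. Also $\tp_j$ takes at most $e_{j+1}$ values, since
$2^n\leq e_1$ and $2^n2^{e_{j+1}}\leq e_{j+2}$. The {\em color} of $x$ is the pair
$$\big(\tp_{d-1}(x),\ \{s: x,X\models\dam\psi_s\}\big).$$
Put $h=e_{\max(d,2)-1}$. The number of colors is at most $2^ne_d\leq2^{6h}$.

We claim that at most $h^2$ colors occur in a sequence $y_1,y_2,\ldots$ with
$U_{y_1}\supseteq U_{y_2}\supseteq\cdots$. If $d=1$, there are at most
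$4^n\leq h$ colors altogether. If $d\geq2$, the second component of
$\tp_{d-1}(y_j)$ is a nonempty set with at most $e_{d-1}=h$ members, and it
decreases with $j$. So it takes at most $h$ values. The remaining data in a color
take at most $4^n\leq h$ values. This proves the claim.

\smallskip
{\em Selection.} Call $y$ {\em minimal} if there is no $z$ of the same color with
$U_z\subsetneq U_y$. By finiteness, an open set which contains a point of some
color contains a minimal point of that color. For each open $W$, fix a set
$S(W)\sbs W$ consisting of one minimal point of each color occurring in $W$. Let
$Y_0$ consist of $x_0$, the points of $S(X)$, and one point from each nonempty
set defined by a critical formula. Let $Y$ be the least set containing $Y_0$ such
that $S(U_y)\sbs Y$ for all $y\in Y$.

Every point of $Y$ is the last term of a sequence $y_0,\ldots,y_p$ with
$y_0\in Y_0$ and $y_{j+1}\in S(U_{y_j})$. Take a shortest such sequence. If
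$U_{y_j}=U_{y_{j+1}}$ and $j+1<p$, then $y_{j+1}$ could be omitted. Hence the
minimal points $y_1,\ldots,y_{p-1}$ have strictly decreasing neighborhoods, and
therefore distinct colors. By the claim, $p\leq h^2+1$. It follows that
$$|Y|\leq|Y_0|\,(2^{6h}+1)^{h^2+1}=2^{O(h^3)}.$$
This is at most $\exp_{\max(d,2)}(Cn)$ for an absolute constant $C$, because
$\exp_k(m)^a\leq\exp_k(am)$ for all positive integers $k,m,a$.

\smallskip
{\em Preservation.} Give $Y$ the subspace topology and restrict $i$ to it. The
least neighborhood of $y$ becomes $U_y\cap Y$.

First, a point formula of rank at most $d$ has the same truth value at $y\in Y$
in both models. The proof is by induction, and only the case $\si\alpha$ needs an
argument. If $\alpha$ is true throughout $U_y$, it remains true throughout
$U_y\cap Y$. If $\alpha$ is false at some $z\in U_y$, then it is false at the
point of $S(U_y)$ with the color of $z$, because its rank is at most $d-1$. That
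point lies in $U_y\cap Y$.

By this and the choice of $Y_0$, a critical formula is true somewhere in the
model $X$ if and only if it is true somewhere in the model $Y$.
Lemma~\ref{lem:elim} now shows that, for $y\in Y$, each $\dam\psi_s$ has the same
truth value at $(y,X)$ in the old model and at $(y,Y)$ in the new one.

Finally, we extend this by induction to all formulae $\chi$ built from atoms and
the $\dam\psi_s$ by $\neg$, $\land$ and $\sk$. The truth of such a $\chi$ at
$(x,X)$ depends only on the color of $x$. Every color occurs in $S(X)\sbs Y$, so
if $\chi$ fails at some $(x,X)$, it fails at one with $x\in Y$. This gives the
step for $\sk$, and the Boolean steps are immediate. In particular
$x_0,Y\models\phi$.
\end{prf}

\subsection{Decision Procedures}

A finite space may have exponentially many open sets, so a direct evaluation
would lose the exponential we have just saved. The trees avoid this.

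\begin{theorem}
\label{thm:upper}
Satisfiability for formulae of depth at most $d$ is in {\sc ExpSpace} if $d=1$,
and in $d$-{\sc NExpTime} if $d\geq2$. Satisfiability for $\cl$ is in
{\sc Tower}.
\end{theorem}

\begin{prf}
If $\psi$ has depth $0$, its tree has height at most $n$ and labels of length
$O(n)$. So replacing each $\dam\psi$ by (\ref{eq:elim}) turns a formula of depth
$1$ into an equivalent formula of $\cl_\si$ in time $2^{O(n)}$.
Theorem~\ref{thm:s4u} gives the first assertion.

Let $d\geq2$. Guess a model $X$ within the bound of Theorem~\ref{thm:small},
presented by the sets $U_x$ and the interpretation of the atoms of $\phi$. For
each outermost subformula $\dam\psi$, carry out the construction of
Theorem~\ref{thm:tree} for $\psi$, storing the set $[\alpha]\sbs X$ in place of
each label $\alpha$. The trees involved have at most $2^{e_{d-1}+1}\leq e_d$
nodes, and each step uses only Boolean operations and interiors. Compute
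$\{x:x,X\models\dam\psi\}$ from (\ref{eq:elim}), and then evaluate the remaining
operators $\neg,\land,\sk$ of $\phi$. The time is polynomial in $|X|+e_d$, and
hence is $\exp_d(O(n))$.

The procedure is uniform in $d$, and we may take $d\leq n$. Making it
deterministic costs one more exponential, which proves the last assertion.
\end{prf}

\section{Hardness for $\MP$}
\label{sec:lower}

In the reductions below we consider only finite models, as
Theorem~\ref{thm:fmp} allows.

\subsection{Counting with Neighborhoods}

Fix $n,d\geq1$ and define
$$m_1=n,\qquad N_k=2^{m_k+1}-1,\qquad m_{k+1}=N_k.$$
Then $N_k\geq\exp_k(n)$. We use atoms $P_1,\ldots,P_d$, which will be pairwise
exclusive, and call a point satisfying $P_k$ a {\em $k$-point}.

A $k$-point is to have two coordinates $a_1,a_2<N_k$. The coordinate $a_c$ is
stored as the two $m_k$-bit numbers $u_c=\lfloor a_c/2\rfloor$ and
$v_c=\lceil a_c/2\rceil$, and an atom $E_c$ gives its parity. Consecutive
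coordinates then share one of the two numbers, so that a test for equality will
also serve as a test for succession. Let $R=\{u_1,v_1,u_2,v_2\}$ be the set of
names of these four {\em registers}, and let $H=\{u_1,v_1\}$. For $t\in R$ we use
atoms $A_{t,0},\ldots,A_{t,n-1}$ and $B_t$. Truth values are identified with
bits.

We record the rule of binary addition in the form we need. Let $u,v<2^m$ have
digits $u^j,v^j$, the least significant being digit $0$, and let $e$ be a bit.
Then $v=u+e$ if and only if
\begin{equation}
\label{eq:add}
\begin{array}{c}
u^0\oplus v^0=e,\qquad (u^{m-1}\land\neg v^{m-1})=0,\\[2pt]
u^{j+1}\oplus v^{j+1}=(u^j\land\neg v^j)\quad\hbox{for all }j<m-1.
\end{array}
\end{equation}
Here $u^j\oplus v^j$ is the carry into place $j$, and $u^j\land\neg v^j$ is the
carry out of it.

For a set $\Sigma$ of atoms, a nonempty $G\sbs R$ and a propositional formula
$\alpha$, put
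\begin{align*}
\mix_k(\Sigma)&=\bigvee_{A\in\Sigma}
   \big(\sfl(P_k\land A)\land\sfl(P_k\land\neg A)\big),\\
\clash_1^G&=\mix_1(\{A_{t,j}:t\in G,\ j<n\}),\\
\clash_{k+1}^G&=\sfl\dam\big(\mix_k(\{B_t:t\in G\})\land\neg\clash_k^H\big),\\
\langle G\rangle_k\alpha&=\dam\big(\sfl(P_k\land\alpha)\land\neg\clash_k^G\big).
\end{align*}
The truth of $\clash^G_k$ depends only on the open set. For $c\in\{1,2\}$ and any
$G\sbs R$, put
$$
\step_k^{c,G}\alpha=
\big(\neg E_c\land\langle G\cup\{u_c\}\rangle_k(E_c\land\alpha)\big)\lor
\big(E_c\land\langle G\cup\{v_c\}\rangle_k(\neg E_c\land\alpha)\big),
$$
and write $\nxt_k$ for $\step_k^{1,\emptyset}$. Finally, put
\begin{align*}
\first_1^c&=\bigwedge_{j<n}\neg A_{v_c,j},&
\first_{k+1}^c&=\dam\sk(P_k\to\neg B_{v_c}),\\
\last_1^c&=\bigwedge_{j<n}A_{u_c,j},&
\last_{k+1}^c&=\dam\sk(P_k\to B_{u_c}).
\end{align*}

The following notions are defined together, by recursion on $k$.

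\begin{dfn}
\label{def:coded}
Every $1$-point $x$ {\em has registers}: $t(x)$ is the number whose digit $j$ is
the value of $A_{t,j}$ at $x$. When level $k$ is well coded, a $(k+1)$-point $x$
{\em has registers} if, for every $j<m_{k+1}$, the set $U_x$ contains a $k$-point
of position $j$, and all such points agree on each $B_t$. The common value of
$B_t$ is then digit $j$ of $t(x)$.

For a point with registers let $a_c(x)=u_c(x)+v_c(x)$, and call $a_1(x)$ its {\em
position}. Level $k$ is {\em well coded} if the lower levels are, all $k$-points
have registers, and the following hold for all $k$-points $x,y$, all
$c\in\{1,2\}$ and all nonempty $G\sbs R$.
\begin{enumerate}
\item[(a)] $v_c(x)=u_c(x)+E_c(x)$.
\item[(b)] $\first_k^c$ is true at $x$ iff $a_c(x)=0$, and $\last_k^c$ is true at
$x$ iff $a_c(x)=N_k-1$.
\item[(c)] If $x$ and $y$ differ on a register in $G$, then $\clash_k^G$ holds in
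every open set containing both. If they agree on $G$, then $\clash_k^G$ fails in
$U_x\cup U_y$.
\end{enumerate}
\end{dfn}

\begin{lemma}
\label{lem:moves}
Let level $k$ be well coded, let $U$ be a nonempty open set, and let $\alpha$ be
propositional.
\begin{enumerate}
\item For a $k$-point $x\in U$, we have $x,U\models\langle G\rangle_k\alpha$ iff
some $k$-point $y\in U$ satisfies $\alpha$ and agrees with $x$ on $G$.
\item For a $k$-point $x\in U$, we have $x,U\models\step_k^{c,G}\alpha$ iff some
$k$-point $y\in U$ satisfies $\alpha$, agrees with $x$ on $G$, and has
$a_c(y)=a_c(x)+1$.
\item $\clash_{k+1}^G$ holds in $U$ iff $U$ contains two $k$-points of the same
position which differ on $B_t$ for some $t\in G$.
\end{enumerate}
\end{lemma}

\begin{prf}
By (c), two $k$-points of $U$ agree on $G$ if and only if they belong to a common
open subset of $U$ in which $\clash_k^G$ fails. This is (1). By (a),
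$u_c=\lfloor a_c/2\rfloor$ and $v_c=\lceil a_c/2\rceil$. Hence two $k$-points
have the same position exactly when they agree on $H$, and (3) follows in the
same way.

For (2), use $a_c=2u_c+E_c=2v_c-E_c$. If $E_c(x)=0$, then $a_c(y)=a_c(x)+1$ means
that $E_c(y)=1$ and $u_c(y)=u_c(x)$. If $E_c(x)=1$, it means that $E_c(y)=0$ and
$v_c(y)=v_c(x)$. Now apply (1).
\end{prf}

We next write formulae which force the levels to be well coded. Let $\add_1^c$ be
the propositional formula in $E_c$ and the $A_{t,j}$ which states (\ref{eq:add})
for $u_c$, $v_c$ and $E_c$. Put
$$
\theta_1=\sk\bigwedge_{k<l\leq d}\neg(P_k\land P_l)\ \land\
\sk\big(P_1\to\add_1^1\land\add_1^2\land\dam\neg\clash_1^R\big).
$$
For the higher levels let $\cin_c=\neg(B_{u_c}\leftrightarrow B_{v_c})$ and
$\cout_c=B_{u_c}\land\neg B_{v_c}$, and put
\begin{align*}
\full_k={}&\sfl(P_k\land\first_k^1)\land
  \sk(P_k\land\neg\last_k^1\to\nxt_k\top),\\[3pt]
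\add_{k+1}^c={}&\big(E_c\to\sk(P_k\land\first_k^1\to\cin_c)\big)\\
 &\land\big(\neg E_c\to\sk(P_k\land\first_k^1\to\neg\cin_c)\big)\\
 &\land\sk(P_k\land\cout_c\to\neg\last_k^1\land\neg\nxt_k\neg\cin_c)\\
 &\land\sk(P_k\land\neg\cout_c\to\neg\nxt_k\cin_c),\\[3pt]
\theta_{k+1}={}&\sk\Big(P_{k+1}\to\Box\full_k\land
  \dam\big(\neg\clash_{k+1}^R\land\add_{k+1}^1\land\add_{k+1}^2\big)\Big).
\end{align*}
One could reach the least neighborhood of a point with $\dam\Box$, but this would
spend two modalities on each level. Instead, the existence of the positions is
required of {\em every} neighborhood, and the consistency of the digits is
required of {\em some} neighborhood.

\begin{prop}
\label{prop:coded}
\begin{enumerate}
\item If $\theta_1$ holds in $X$, then level $1$ is well coded.
\item Let level $k$ be well coded. Then $\theta_{k+1}$ holds in $X$ if and only
if every $(k+1)$-point has registers and satisfies {\rm(a)}. In that case level
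$k+1$ is well coded.
\end{enumerate}
\end{prop}

\begin{prf}
Observe that at any level $k$, given (a), we have $a_c=0$ iff all digits of $v_c$
are $0$, and $a_c=N_k-1$ iff all digits of $u_c$ are $1$.

(1) The formulae $\add_1^c$ give (a), and the observation gives (b). The first
half of (c) is immediate from the definition of $\mix_1$. Since a $1$-point $x$
satisfies $\dam\neg\clash_1^R$, all $1$-points of $U_x$ have the same registers
as $x$. This gives the second half.

(2) By (b) and Lemma~\ref{lem:moves}(2), $\full_k$ holds in an open set $V$ if
and only if $V$ contains $k$-points of all positions $j<N_k$. So
$x,X\models\Box\full_k$ if and only if $U_x$ contains such points. By the same
facts, $x,V\models\add_{k+1}^c$ says the following about the $k$-points of $V$:
\begin{itemize}
\item at each one of position $0$, the value of $\cin_c$ is $E_c(x)$;
\item at each one of position $N_k-1$, the formula $\cout_c$ is false;
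\item if $y$ and $z$ have positions $j$ and $j+1$, then $\cout_c$ at $y$ has the
same value as $\cin_c$ at $z$.
\end{itemize}
By Lemma~\ref{lem:moves}(3), $\neg\clash_{k+1}^R$ says that $k$-points of $V$
with equal positions agree on every $B_t$. All these conditions pass from $V$ to
smaller neighborhoods of $x$. Hence the conjunct of $\theta_{k+1}$ beginning with
$\dam$ is true at $(x,X)$ if and only if they hold for $V=U_x$. Together with
(\ref{eq:add}), this proves the equivalence.

Suppose now that $\theta_{k+1}$ holds. The formula $\first_{k+1}^c$ is true at
$x$ iff no $k$-point of $U_x$ satisfies $B_{v_c}$, and $\last_{k+1}^c$ is true at
$x$ iff all of them satisfy $B_{u_c}$. So the observation gives (b). If
$(k+1)$-points $x,y$ differ in digit $j$ of some $t\in G$, then $U_x$ and $U_y$
contain $k$-points of position $j$ which differ on $B_t$. If $x,y$ agree on $G$,
then $U_x\cup U_y$ contains no such pair for any $j$ and any $t\in G$. Thus (c)
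follows from Lemma~\ref{lem:moves}(3).
\end{prf}

Let $\Theta_{d,n}=\theta_1\land\cdots\land\theta_d$. The formula $\clash_k^G$ has
depth $k-1$. Its length is $O(n+k)$, because its recursion contains only one copy
of the preceding formula. The formulae $\first_k^c$ and $\last_k^c$ have depth at
most $k-1$. Consequently $\langle G\rangle_k\alpha$, $\step_k^{c,G}\alpha$,
$\full_k$, $\add_{k+1}^c$ and $\theta_k$ have depth $k$. Therefore
$\Theta_{d,n}$ has depth $d$, and it can be written in time polynomial in $n+d$.

\subsection{Standard Model}

For $1\leq k\leq d$ and $a,b<N_k$ we define a tree $F_k(a,b)$. Its root is a
$k$-point at which $E_1$ and $E_2$ are the parities of $a$ and $b$. The {\em
intended values} of $u_1,v_1,u_2,v_2$ at the root are
$\lfloor a/2\rfloor,\lceil a/2\rceil,\lfloor b/2\rfloor,\lceil b/2\rceil$.
\begin{itemize}
\item If $k=1$, the root is the only node, and $A_{t,j}$ is digit $j$ of the
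intended value of $t$.
\item If $k>1$, the subtrees below the root are copies of $F_{k-1}(j,0)$ for
$j<m_k$. At the root of the copy with index $j$, we set $B_t$ equal to digit $j$
of the intended value of $t$ at the root of $F_k(a,b)$.
\end{itemize}
Atoms not mentioned are false. The {\em standard model} $\cm_{d,n}$ is the forest
of all the trees $F_d(a,b)$. We write $r(a,b)$ for the root of $F_d(a,b)$.

\begin{lemma}
\label{lem:standard}
The formula $\Theta_{d,n}$ holds in $\cm_{d,n}$, and all registers have their
intended values. This remains so if the atoms $B_t$ are changed at the points
$r(a,b)$.
\end{lemma}

\begin{prf}
The $1$-points are isolated and satisfy $\add_1^1\land\add^2_1$, so $\theta_1$
holds. Suppose that level $k<d$ is well coded with the intended values. The
$k$-points in the least neighborhood of a $(k+1)$-point $x$ are its children, one
for each position. So $x$ has the intended registers and satisfies (a), and
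Proposition~\ref{prop:coded} continues the induction. The values of $B_t$ at the
$d$-points were not used.
\end{prf}

Given a tiling system $\Delta$, take a new atom $Z_\tau$ for each
$\tau\in\Delta$, and let $\zeta$ say that exactly one of these atoms is true. Let
${\tt go}_c=\step_d^{c,\,R-\{u_c,v_c\}}$. Define $\Phi_{d,n,\Delta}$ to be the
conjunction of $\Theta_{d,n}$ and the formulae
\begin{align}
&\sfl(P_d\land\first_d^1\land\first_d^2\land Z_{\tau_0})\land\sk(P_d\to\zeta),
  \label{t1}\\
&\sk(P_d\land\neg\last_d^c\to{\tt go}_c\top),\label{t2}\\
&\sk(P_d\land Z_\tau\to\neg\langle R\rangle_d\neg Z_\tau),\label{t3}\\
&\sk(P_d\land Z_\tau\to\neg{\tt go}_cZ_{\tau'})\qquad
  \hbox{for }(\tau,\tau')\notin R_c,\label{t4}
\end{align}
where $c\in\{1,2\}$ and $\tau,\tau'\in\Delta$. It has depth $d$ and can be
written in time polynomial in $n+d+|\Delta|$.

\begin{prop}
\label{prop:grid}
The formula $\Phi_{d,n,\Delta}$ is satisfiable if and only if $\Delta$ tiles the
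square of side $N_d$. In that case it holds in $\cm_{d,n}$ for a suitable
interpretation of the $Z_\tau$. Each of its models has at least $N_d$ points.
\end{prop}

\begin{prf}
Suppose that the formula holds in a finite model. By
Proposition~\ref{prop:coded} level $d$ is well coded, so Lemma~\ref{lem:moves}
applies. It shows that ${\tt go}_c$ looks for a $d$-point whose coordinate $c$ is
greater by one and whose other coordinate is the same. By (\ref{t1}) and
(\ref{t2}), every pair $(a,b)$ with $a,b<N_d$ is the pair of coordinates of some
$d$-point. This gives the bound on the size. By (\ref{t1}) and (\ref{t3}), all
points with these coordinates carry the same unique tile $g(a,b)$. By (\ref{t1})
and (\ref{t4}), $g$ is a tiling.

Conversely, given a tiling $g$, let $Z_\tau$ be true at the points $r(a,b)$ with
$g(a,b)=\tau$. Lemmas~\ref{lem:standard} and~\ref{lem:moves} show that all the
conjuncts hold.
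\end{prf}

\subsection{Depth One}

At depth one, Theorem~\ref{thm:small} did not save an exponential. We now show
that it could not have done so. The reason is that the atoms alone can number the
members of an exponentially long chain of neighborhoods. The use of alternation,
and of formulae beginning with $\sfl$ as bits shared by all points of a view,
follows~\cite{HK}.

Fix a succinct game with parameter $n\geq1$. We use atoms $Q$ (a move), $W$ (a
witness for a clause), $S_0,\ldots,S_{n-1}$ (switches) and $B$. We also use two
vectors $J$ and $C$ of $n$ atoms, read as binary numbers, and one atom for each
gate of the circuit. Let ${\tt circ}$ say that the gate atoms form an accepting
evaluation of the circuit on $(C,J,B)$. Let ${\tt excl}$ say that at most one of
$Q,W,S_0,\ldots,S_{n-1}$ is true.

A nonempty open set $V$ determines the number $\#V$ whose digit $l$ is the value
of $\sfl S_l$ in $V$. The statements $J=\#$, $C=\#$ and $J=\#+1$ compare a number
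at the present point with the number of the present view. They are expressed by
formulae of depth $0$ and length $O(n)$, the last one by (\ref{eq:add}). Put
\begin{align*}
\mu_b&=\sfl\big(Q\land(J=\#+1)\land(B=b)\big)\qquad(b=0,1),\\
\mu&=(\mu_0\lor\mu_1)\land\big((J\hbox{ is even})\to\mu_0\land\mu_1\big).
\end{align*}
Let $\Psi$ be the conjunction of the following formulae, where $b=0,1$:
\begin{align}
&\sk\,{\tt excl}\land\sk(W\to{\tt circ})\land\bigwedge_{l<n}\sfl\dam\sk S_l,
  \label{g1}\\
&\sfl\Big(Q\land(J=0)\land\dam\sk\bigwedge_{l<n}\neg S_l\Big),\label{g2}\\
&\sk\Big(Q\land(J\neq2^n-1)\to\Box\big((J=\#)\to\mu\big)\Big),\label{g3}\\
&\sk\Big(Q\land(B=b)\to\dam\big((J=\#)\land
   \sk(W\land(J=\#)\to(B=b))\big)\Big),\label{g4}\\
&\sk\Big(Q\land(J=2^n-1)\to\Box\sfl\big(W\land(C=\#)\big)\Big).\label{g5}
\end{align}
It has depth $1$ and can be written in polynomial time.

\begin{prop}
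\label{prop:one}
The formula $\Psi$ is satisfiable if and only if the first player has a winning
strategy. If the circuit accepts exactly the triples $(c,j,b)$ with $j=c$, then
$\Psi$ is satisfiable and each of its models has at least $2^{2^{n-1}}$ points.
\end{prop}

\begin{prf}
Suppose that $\Psi$ holds in a finite model. By (\ref{g1}) there are nonempty
open sets $O_l\sbs i(S_l)$. Let $x_0$ be a point given by (\ref{g2}), so that no
point of $U_{x_0}$ satisfies any $S_l$. For $x\in U_{x_0}$ and $a<2^n$ put
$$V(x,a)=U_x\cup\bigcup\{O_l:\hbox{digit $l$ of $a$ is }1\}.$$
By ${\tt excl}$, we have $\#V(x,a)=a$, and all points of $V(x,a)$ which satisfy
$Q$ or $W$ lie in $U_x$.

During a play, the first player maintains a sequence $x_0,x_1,\ldots$ such that
$x_{j+1}\in U_{x_j}$ and $x_j$ satisfies $Q$, $J=j$ and $B=z_j$. She begins by
playing the value of $B$ at $x_0$. Given $x_j$ with $j<2^n-1$, formula
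(\ref{g3}) yields $x_j,V(x_j,j)\models\mu$. If $j$ is even, this provides a
suitable $x_{j+1}$ for either move of her opponent. If $j$ is odd, it provides
some $x_{j+1}$, and she plays the value of $B$ there.

Let $x$ be the last point of the sequence. Every neighborhood of $x_j$ includes
$U_x$. So (\ref{g4}), applied at $x_j$, shows that
\begin{equation}
\label{eq:true}
\hbox{every point of $U_x$ satisfying $W$ and $J=j$ satisfies $B=z_j$.}
\end{equation}
For each $c<2^n$, formula (\ref{g5}) applied to $V(x,c)$ gives a point of $U_x$
satisfying $W$ and $C=c$. By ${\tt circ}$, its values of $J$ and $B$ name a
literal of clause $c$, and by (\ref{eq:true}) this literal is true. So the
strategy wins.

Conversely, take a winning strategy, and form the tree of the nonempty partial
plays $(z_0,\ldots,z_j)$ which follow it. Label such a node with $Q$, $J=j$ and
$B=z_j$. Give each complete play one child for every clause $c$. To label this
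child, choose a literal $z_j=b$ of $c$ which the play makes true, and use $W$,
$C=c$, $J=j$, $B=b$ and the corresponding gate values. Add $n$ one-point trees
$s_0,\ldots,s_{n-1}$, with $s_l$ labelled $S_l$. All other atoms are false.
Formulae (\ref{g1}) and (\ref{g2}) are immediate. Formulae (\ref{g3}) and
(\ref{g5}) hold because every neighborhood of a node contains its children. For
(\ref{g4}) at $x=(z_0,\ldots,z_j)$, use the open set consisting of $U_x$ and
those $s_l$ for which digit $l$ of $j$ is $1$. All complete plays below $x$ have
the same bit $z_j$, so this set is as required.

In the special case, clause $c$ is $(z_c=0)\lor(z_c=1)$, and the first player
always wins. Consider the strategy obtained above from an arbitrary finite model.
If $x$ is the last point of a play, then $U_x$ contains, for every $j$, a point
satisfying $W$ and $J=j$. By (\ref{eq:true}), $x$ therefore determines the play.
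The second player makes $2^{n-1}$ moves, so there are $2^{2^{n-1}}$ distinct last
points.
\end{prf}

\subsection{One Atom}

We shall replace atoms by definable marker points, as is done for ordinary modal
logics in~\cite{Hal,CR}.

\begin{prop}
\label{prop:atom}
From $\Phi=\Phi_{d,n,\Delta}$ one can compute in polynomial time a formula with a
single atom $A$ which is satisfiable if and only if $\Phi$ is.
\end{prop}

\begin{prf}
Identify the pairs $(k,Q)$, where $1\leq k\leq d$ and $Q$ is an atom of $\Phi$,
with the numbers $1,\ldots,s$. Let $A^{(j)}$ be $A$ for even $j$ and $\neg A$ for
odd $j$. Define the point formulae
\begin{align*}
\varepsilon&=\scl\si\neg A,&
\delta&=\varepsilon\land\scl\kappa_{s+1},\\
\kappa_0&=\neg\varepsilon\land A,&
\kappa_{j+1}&=\neg\varepsilon\land A^{(j+1)}\land\scl\kappa_j,\\
\nu_j&=\varepsilon\land\scl\kappa_j\land\neg\scl\kappa_{j+1},&
\lambda_k&=\scl\nu_{(k,P_k)}\land\neg\scl\nu_{(k+1,P_{k+1})},
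\end{align*}
omitting the second conjunct of $\lambda_d$, and let
$Q^*=\bigvee_{k}(\lambda_k\land\scl\nu_{(k,Q)})$. Extend $^*$ to formulae by
letting it fix the constants and commute with $\neg$, $\land$ and $\dam$, and by
putting $(\sk\psi)^*=\sk(\delta\to\psi^*)$. The required formula is
$\delta\land\Phi^*$.

In any model, make the subspace $Y=[\delta]$ into a model by interpreting $Q$ as
$[Q^*]\cap Y$. For open $U$, the open subsets of $Y$ included in $U\cap Y$ are
exactly the sets $V\cap Y$ with $V\sbs U$ open. Hence, by induction on $\psi$,
for $x\in U\cap Y$,
\begin{equation}
\label{eq:rel}
x,U\models\psi^*\quad\hbox{iff}\quad x,U\cap Y\models\psi\hbox{ in the model }Y.
\end{equation}
So $\Phi$ is satisfiable if $\delta\land\Phi^*$ is.

If $\Phi$ is satisfiable, take the forest $X$ of Proposition~\ref{prop:grid}. Add
points $o$, $p_0,\ldots,p_{s+1}$ and $q_1,\ldots,q_s$, and define new least
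neighborhoods by
\begin{align*}
U^+_o&=\{o\},\qquad U^+_{p_j}=\{p_0,\ldots,p_j\},\qquad
U^+_{q_j}=\{q_j,o,p_0,\ldots,p_j\},\\
U^+_x&=U_x\cup\{o,p_0,\ldots,p_{s+1}\}\cup
\{q_{(k,Q)}:\hbox{some $k$-point of $U_x$ satisfies }Q\},
\end{align*}
where $x\in X$. Since $z\in U^+_y$ implies $U^+_z\sbs U^+_y$, this defines a
topology, and $X$ is a subspace. Let $A$ be true just at the $p_j$ with $j$ even.

Every least neighborhood except that of $o$ contains $p_0$. So
$[\si\neg A]=\{o\}$, and $\varepsilon$ fails exactly at the points $p_j$. By
induction,
$$[\kappa_j]=\{p_l: l\geq j \hbox{ and $l-j$ is even}\}.$$
Thus $\scl\kappa_j$ is true at $y$ iff $p_j\in U^+_y$. It follows that
$[\delta]=X$, and that $[\nu_j]=\{q_j\}$ for $1\leq j\leq s$.

For $x\in X$, therefore, $\scl\nu_{(k,Q)}$ says that some $k$-point of $U_x$
satisfies $Q$. If $x$ is a $k$-point, then the levels occurring in $U_x$ are
$1,\ldots,k$, and $x$ is its only $k$-point. Hence $\lambda_l$ is true at $x$ iff
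$l=k$, and $Q^*$ is true at $x$ iff $Q$ was. By (\ref{eq:rel}),
$\delta\land\Phi^*$ is satisfied in the enlarged space.
\end{prf}

\subsection{The Complexity of $\MP$}

We can now put the bounds together.

\begin{theorem}[Main Theorem]
\label{thm:main}
\begin{enumerate}
\item Satisfiability in topological spaces for formulae of depth at most $d$ is
{\sc ExpSpace}-complete if $d=1$, and $d$-{\sc NExpTime}-complete for each
$d\geq2$.
\item Satisfiability for $\cl$ and theoremhood in $\MP$ are {\sc Tower}-complete,
even for formulae with a single atom.
\item Let $d\geq1$ and $d'=\max(d,2)$. Every satisfiable formula of length $n$
and depth at most $d$ has a model with at most $\exp_{d'}(O(n))$ points. For
every $n\geq1$ there is a satisfiable formula of depth $d$ and of length
polynomial in $n$ all of whose models have at least $\exp_{d'}(n)$ points.
\end{enumerate}
\end{theorem}

\begin{prf}
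The upper bounds are Theorems~\ref{thm:small} and~\ref{thm:upper}.

(1) For $d=1$ use Propositions~\ref{prop:game} and~\ref{prop:one}. For $d\geq2$,
take a nondeterministic one-tape machine running in time
$T=\exp_d(p(|w|))>|w|$, and put $n=p(|w|)+2$. Then $N_d\geq\exp_d(n)\geq4T$. By
Propositions~\ref{prop:tiling} and~\ref{prop:grid}, $w$ is accepted if and only
if $\Phi_{d,n,\Delta_w}$ is satisfiable.

(2) Take a one-tape machine running in time $T=\exp_{f(|w|)}(1)>|w|$, with $f$
elementary. Put $n=1$ and $d=f(|w|)+2$. Then $N_d\geq2^{2^T}\geq4T$, so
$w\mapsto\Phi_{d,1,\Delta_w}$ is an elementary reduction to satisfiability.
Proposition~\ref{prop:atom} reduces the number of atoms to one. The assertion
about theoremhood follows from Theorem~\ref{thm:fmp}, since {\sc Tower} is closed
under complement.

(3) For $d=1$ use the special case of Proposition~\ref{prop:one} with parameter
$n+1$. For $d\geq2$ use Proposition~\ref{prop:grid} with a single tile which
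matches itself.
\end{prf}

At depth $0$ the logic is $\bf S5$, for which satisfiability is
{\sc NP}-complete~\cite{Lad}. So $d=1$ is the only depth at which the answer is
not given by the class $d$-{\sc NExpTime}.

The hardness is not an effect of allowing unusual spaces. A standard transfer
argument gives the following.

\begin{corol}
The assertions about satisfiability in parts 1 and 2 of Theorem~\ref{thm:main}
remain true for models based on any one nonempty metrizable space $Z$ without
isolated points, such as the real line or the Cantor space.
\end{corol}

\begin{prf}
It suffices to satisfy every satisfiable $\phi$ on $Z$. Let $x,X\models\phi$ with
$X$ finite. Form $X'$ by adding a point whose only neighborhood is $X'$, the
other open sets being those of $X$. By the McKinsey--Tarski theorem
(\cite{MT}; see~\cite{BBLM} for the general case), a finite space which is the
only neighborhood of one of its points is a continuous open image of $Z$. Let
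$f:Z\to X'$ be such a surjection, and pull back the interpretation of the atoms.
Since $f^{-1}$ commutes with interior, it takes the set defined by a point
formula in $X'$ to the set defined by it in $Z$. So $f^{-1}(X)$ and $X$ reach the
same leaf of the decision tree for $\phi$, and $z,f^{-1}(X)\models\phi$ whenever
$f(z)=x$.
\end{prf}

\section{The Normal Forms of $\MP$}
\label{sec:normal}

We return to the DNF Theorem and the Partition Theorem of~\cite{G1}. Recall that
a {\em finite splitting} of a topology is a finite family $\cf$ of open sets
which contains $X$ and is closed under intersection. It divides the topology into
$|\cf|$ classes, two open sets being in the same class when they are included in
the same members of $\cf$. The splitting is {\em stable} for $\psi$ if, for each
$x$, the truth of $\psi$ at $(x,U)$ depends only on the class of $U$.

\begin{theorem}
\label{thm:normal}
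For all $d,n\geq1$ there is a formula $\psi$ of depth $d$ and length $O(n+d)$
such that
\begin{enumerate}
\item every DNF equivalent to $\psi$ has at least $\exp_{d+1}(n)$ disjuncts,
\item in a certain finite model, every splitting which is stable for $\psi$ has
at least $\exp_{d+1}(n)$ members, and
\item every formula of $\cl_\si$ equivalent to $\psi$ has length at least
$\exp_d(n)$.
\end{enumerate}
\end{theorem}

\begin{prf}
Let $\psi=\neg\clash_{d+1}^{\{u_1\}}$. In $\cm_{d,n}$ make $B_{u_1}$ true at
$r(a,b)$ exactly when $b=1$. For $f:\{0,\ldots,N_d-1\}\to\{0,1\}$ put
$$V_f=\bigcup_{a<N_d}U_{r(a,f(a))}.$$
By Lemmas~\ref{lem:standard} and~\ref{lem:moves}(3), $\psi$ holds in every $V_f$
and is false at every point of $V_f\cup V_g$ when $f\neq g$. There are
$2^{N_d}\geq\exp_{d+1}(n)$ such functions.

If $\alpha\land\sk\beta\land\bigwedge_{\gamma\in\Gamma}\sfl\gamma$ is true at
$(x,V_f)$ and at $(y,V_g)$, then it is true at $(x,V_f\cup V_g)$. So different
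functions require different disjuncts, which proves (1). The classes of a
splitting are closed under binary union. So in a stable splitting the sets $V_f$
lie in different classes, which proves (2).

The construction of Theorem~\ref{thm:tree} applies to $\cl_\si$ if we treat
$\si$ by prefixing it to the labels of the leaves, because the interior of
$U\cap[\alpha]$ is $U\cap[\si\alpha]$. A formula of $\cl_\si$ of length $s$ thus
has a tree of height at most $s$, and hence a DNF with at most $2^s$ disjuncts.
Now (3) follows from (1).
\end{prf}

With Corollary~\ref{cor:dnf}, this shows that at each fixed depth $d\geq1$ the
number of disjuncts needed for formulae of length $n$ is
$\exp_{d+1}(\Theta(n))$ in the worst case. Part (3) shows that, although effort
and interior have the same expressive power in the presence of $\sk$, effort is
nonelementarily more succinct.

\section{Further Directions}
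\label{sec:future}

We have left several questions open.
\begin{enumerate}
\item Proposition~\ref{prop:atom} trades atoms for depth. We have not classified
the fragments in which both the depth and the number of atoms are bounded.

\item The standard model $\cm_{d,n}$ has $d$ levels. One may bound the length of
chains of neighborhoods in the space and leave the depth of the formula free. It
would be interesting to know whether the alternating classes of~\cite{Luck}
appear in this case.

\item Our comparison of two points uses both the least neighborhoods and their
union. We do not know where the logic of subset spaces closed under only one of
the two lattice operations stands in relation to {\sc ExpSpace} and {\sc Tower}.
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{ABM} C.~Areces, P.~Blackburn and M.~Marx. The computational complexity
of hybrid temporal logics. {\em Logic Journal of the IGPL}, 8:653--679, 2000.

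\bibitem{BOV} A.~Baltag, A.~\"Ozg\"un and A.~L. Vargas Sandoval. Topo-logic as a
dynamic-epistemic logic. In {\em Logic, Rationality, and Interaction (LORI
2017)}, LNCS 10455. Springer, 2017.

\bibitem{BBLM} G.~Bezhanishvili, N.~Bezhanishvili, J.~Lucero-Bryan and
J.~van Mill. A new proof of the McKinsey--Tarski theorem. {\em Studia Logica},
106:1291--1311, 2018.

\bibitem{CR} A.~V. Chagrov and M.~N. Rybakov. How many variables does one need to
prove PSPACE-hardness of modal logics? In {\em Advances in Modal Logic},
volume~4, 2003.

\bibitem{CKS} A.~K. Chandra, D.~C. Kozen and L.~J. Stockmeyer. Alternation.
{\em Journal of the ACM}, 28:114--133, 1981.

\bibitem{DMP} A.~Dabrowski, L.~S. Moss and R.~Parikh. Topological reasoning and
the logic of knowledge. {\em Annals of Pure and Applied Logic}, 78:73--110, 1996.

\bibitem{vEB} P.~van Emde Boas. The convenience of tilings. In {\em Complexity,
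Logic, and Recursion Theory}. Marcel Dekker, 1997.

\bibitem{Fine} K.~Fine. Logics containing K4. Part II. {\em Journal of Symbolic
Logic}, 50:619--651, 1985.

\bibitem{G1} K.~Georgatos. {\em Modal Logics for Topological Spaces}. Ph.D.
dissertation, City University of New York, 1993. See arXiv:cs/0007038.

\bibitem{G2} K.~Georgatos. Knowledge theoretic properties of topological spaces.
arXiv:cs/0007037.

\bibitem{Hal} J.~Y. Halpern. The effect of bounding the number of primitive
propositions and the depth of nesting on the complexity of modal logic.
{\em Artificial Intelligence}, 75:361--372, 1995.

\bibitem{HK} P.~Hertling and G.~Krommes. EXPSPACE-completeness of the logics
K4$\times$S5 and S4$\times$S5 and the logic of subset spaces, Parts 1 and 2.
arXiv:1908.03501 and arXiv:1908.03509, 2019.

\bibitem{KPWZ} R.~Kontchakov, I.~Pratt-Hartmann, F.~Wolter and M.~Zakharyaschev.
Spatial logics with connectedness predicates. {\em Logical Methods in Computer
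Science}, 6(3:7), 2010.

\bibitem{Lad} R.~E. Ladner. The computational complexity of provability in
systems of modal propositional logic. {\em SIAM Journal on Computing},
6:467--480, 1977.

\bibitem{Luck} M.~L\"uck. Canonical models and the complexity of modal team
logic. {\em Logical Methods in Computer Science}, 15(2:2), 2019.

\bibitem{MT} J.~C.~C. McKinsey and A.~Tarski. The algebra of topology.
{\em Annals of Mathematics}, 45:141--191, 1944.

\bibitem{MP} L.~S. Moss and R.~Parikh. Topological reasoning and the logic of
knowledge. In {\em Proceedings of TARK 1992}, pages 95--105, 1992.

\bibitem{Sch} S.~Schmitz. Complexity hierarchies beyond Elementary. {\em ACM
Transactions on Computation Theory}, 8(1), 2016.

\bibitem{Sto} L.~J. Stockmeyer. {\em The Complexity of Decision Problems in
Automata Theory and Logic}. Ph.D. thesis, MIT, 1974.

\end{thebibliography}

\end{document}
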